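\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\pl{\partial}
\newcommand\dd{{\mathrm d}}
\newcommand\sm{\sigma}
\newcommand\dt{\delta}
\newcommand\vep{\varepsilon}
\newcommand\vph{\varphi}
\newcommand\om{\omega}
\newcommand\kp{\kappa}
\newcommand\af{\alpha}
\newcommand\bt{\beta}
\newcommand\Om{\Omega}
\newcommand\Gm{\Gamma}
\newcommand\BR{\mathbb{R}}
\newcommand\CL{\mathcal{L}}
\newcommand\CK{\mathcal{K}}
\newcommand\ii{\sqrt{-1}}
\newcommand\ambn{\bar{\nabla}}
\newcommand\II{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
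\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A Short Proof of the Stability of Minimal Lagrangians]{A Short Proof of the Dynamical Stability\\ of Minimal Lagrangians\\ in K\"ahler--Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Tsai proved that a compact minimal Lagrangian in a K\"ahler--Einstein manifold of non-positive scalar curvature attracts every mean curvature flow that starts from a $C^1$-small exact graph over it. We give a short proof of their theorem.

The potential of the flow is treated as a solution of a linear parabolic equation. The maximum principle and the interior Schauder estimate then yield long time existence, exponential convergence, and the identification of the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal Submanifolds and Dynamical Stability}

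A family of immersions $F_t$ of a closed manifold into a Riemannian manifold moves by mean curvature if
\begin{align*}
    \pl_t F_t = H_t ~.
\end{align*}
The fixed points are the minimal submanifolds. One of them is called dynamically stable if all flows that start near it exist forever and converge. The $C^1$ topology is the critical one for this question, since the slope of a graph is invariant under rescaling and gives no control on the curvature. Tsai and Wang \cite{TsaiWang20} proved dynamical stability in $C^1$ under a pointwise positivity condition on the Jacobi operator, known as strong stability.

\subsection{Minimal Lagrangians}

Let $(M,g,J,\om)$ be K\"ahler--Einstein, with $\Ric_g=\kp\,g$. In such a manifold the flow takes Lagrangians to Lagrangians \cite{Smoczyk96}. When $\kp\leq0$, Oh's second variation formula \cite{Oh90} shows that every compact minimal Lagrangian is linearly stable, although it need not be strongly stable.

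H.~Li \cite{Li12} proved convergence of the flow when the mean curvature is small in $L^2$, with further assumptions of exactness and a spectral gap when $\kp\geq0$. Collins, Jacob and Lin \cite{CJL24} extended this to totally real submanifolds. The smallness required by Li depends on a bound for the second fundamental form, so his theorem does not apply directly to $C^1$-small perturbations.

\subsection{The Theorem of Lee and Tsai}

A \emph{Weinstein neighborhood} of a Lagrangian $L\subset M$ is a symplectic embedding $\vph:U\to M$ of a neighborhood of the zero section in $T^*L$ that extends the inclusion of $L$. Each function $u$ on $L$ with small differential gives a Lagrangian embedding $\vph\circ\dd u$. Let $\sm$ be the induced metric on $L$, and let $D$ be its Levi-Civita connection. With norms taken in $\sm$, put
\begin{align*}
    |u|_{C^2}=\max_L\left(|u|+|\dd u|+|D^2u|\right) ~.
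\end{align*}
Our purpose is to give a new proof of the main theorem of Lee and Tsai \cite[Theorems 1.2 and 6.1]{LeeTsai24}.

\begin{thm}[Theorem \ref{thm_main}] \label{thm_intro}
Let $L$ be a compact, oriented, minimal Lagrangian in a K\"ahler--Einstein manifold with $\kp\leq0$, and let $\vph$ be a Weinstein neighborhood of $L$. There is an $\vep>0$ such that, whenever $u_0\in C^\infty(L;\BR)$ and $|u_0|_{C^2}<\vep$, the mean curvature flow of $\vph\circ\dd u_0$ is smooth for all $t\geq0$ and converges to $L$ in $C^\infty$, exponentially fast.
\end{thm}

The idea is as follows. The flow is a scalar equation $\pl_tu=\Theta(x,\dd u,D^2u)+\kp u$ with $\Theta(x,0,0)=0$. Hence $w=e^{-\kp t}u$ solves a homogeneous \emph{linear} equation, whose coefficients are as regular as $D^2u$. The maximum principle gives $|w-u_0|\leq c\,\vep\min\{t,1\}$. Thus $w$ is within $c\,\vep\rho^2$ of an affine function on a parabolic cylinder of radius $\rho\sim\min\{\sqrt t,1\}$, and this is exactly what the Schauder estimate needs in order to bound $D^2w$ by $c\,\vep$. In this way, a fixed bound on a scale-invariant H\"older norm of $D^2u$ improves itself to a bound of order $\vep$.

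Let us compare this with \cite{LeeTsai24}, which contains the only earlier proof known to us. There, the metric and the Lagrangian angle are expanded around $L$. Differential inequalities are derived for $u^2$, $|\dd u|^2$, $|D^2u|^2$ and $|D^3u|^2$, and are combined into two monotone quantities. Convergence comes from Simon's theorem \cite{Simon83}, through the analyticity of $g$. When $\kp=0$, the limit is identified by the Thomas--Yau uniqueness theorem \cite{ThomasYau02}, or by an integral argument sketched in a remark.

We keep their reduction to a scalar equation, and derive it again in section \ref{sec_prelim}. The expansions and the differential inequalities are replaced by Proposition \ref{prop_linear}. The arguments for convergence and for the limit are replaced by Lemma \ref{lem_osc}. We never compute the full linearization of $\Theta$. We use only that $\Theta$ is smooth, that it vanishes on the zero section, and that it is elliptic there.

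The analytic ideas have well-known precedents. Scale-invariant norms were used for flows with rough data by Koch and Lamm \cite{KL12}, who treat fully nonlinear equations with $C^{1,1}$ data in \cite[\S4.3]{KL13}. H\"older norms weighted at $t=0$ appear in Lunardi's book \cite{Lunardi95} and in the work of He and Zeng \cite{HeZeng17}. Related smoothing theorems are due to M.-T.~Wang \cite{Wang04} for the mean curvature flow, and to Savin \cite{Savin07} and Y.~Wang \cite{YWang13} for small solutions of fully nonlinear equations. Proving convergence by contracting an oscillation is familiar from Cao's work \cite{Cao85}. None of these results is used below. The parabolic theory that we quote is listed in section \ref{sec_tools}.

\section{Preliminaries} \label{sec_prelim}

Throughout, $L^n$ is a compact, oriented, minimal Lagrangian without boundary, and $\kp$ is arbitrary unless stated otherwise. Since the components of $L$ evolve independently, we assume that $L$ is connected. We shrink $U$ to a disk bundle and identify it with $\vph(U)$. Our conventions are $\om=g(J\,\cdot\,,\cdot\,)$ and $\om|_U=-\dd\tau$, where $\tau=y_i\,\dd x^i$ is the tautological $1$-form. Repeated indices are summed, and a semicolon denotes the covariant derivative $D$.

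\subsection{Lagrangian angle}

Let $\Gm\subset M$ be an oriented Lagrangian with second fundamental form $\II$ and mean curvature vector $H$, and put $\af_\Gm=\om(H,\,\cdot\,)|_\Gm$. Let $\Om_\Gm$ be the section of the canonical bundle $K_M$ over $\Gm$ that equals $1$ on oriented orthonormal frames $e_1,\ldots,e_n$ of $\Gm$. Differentiate $\Om_\Gm(e_1,\ldots,e_n)=1$ along $X\in T\Gm$. Since $\Om_\Gm$ is complex multilinear and $\ip{\II(\cdot,\cdot)}{J\,\cdot\,}$ is totally symmetric,
\begin{align*}
    (\ambn_X\Om_\Gm)(e_1,\ldots,e_n)=-\ii\,\ip{\II(X,e_i)}{Je_i}=-\ii\,\ip{H}{JX} ~.
\end{align*}
This is the classical identity \cite{HarveyLawson82, Oh94}
\begin{align} \label{eq_HL}
    \ambn\Om_\Gm=\ii\,\af_\Gm\otimes\Om_\Gm ~.
\end{align}

\begin{const}[after {\cite[\S2.4]{LeeTsai24}}]
The Levi-Civita connection $\ambn$ on $K_M$ has curvature $\ii\,\kp\,\om$. The unitary connection $\ambn+\ii\,\kp\,\tau$ is therefore flat over $U$. Both $\tau$ and $\af_L$ vanish on $L$, so $\Om_L$ is parallel for this connection by \eqref{eq_HL}. As $U$ deformation retracts onto $L$, the section $\Om_L$ extends to a parallel section $\Om$ over $U$. It has constant length and satisfies $\ambn\Om=-\ii\,\kp\,\tau\otimes\Om$.
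\end{const}

On an oriented Lagrangian $\Gm\subset U$, write $\Om=e^{\ii\theta}\Om_\Gm$. Then \eqref{eq_HL} gives
\begin{align} \label{eq_angle}
    \af_\Gm=-\dd\theta-\kp\,\tau|_\Gm ~.
\end{align}
If $\Gm$ is the graph of $\dd u$, its tangent space over $x$ depends only on $(x,\dd u,D^2u)$, and does so smoothly. Hence we may take $\theta=\Theta(x,\dd u,D^2u)$, where $\Theta(x,p,Q)$ is a smooth real function near the zero section of $T^*L\oplus\Sym^2T^*L$, with $\Theta(x,0,0)=0$.

\begin{lem} \label{lem_theta}
There is a $\dt>0$ such that, on a neighborhood of $\CK=\{|p|+|Q|\leq\dt\}$,
\begin{align} \label{eq_Hadamard}
    \Theta(x,p,Q)=A^{ij}(x,p,Q)\,Q_{ij}+B^i(x,p,Q)\,p_i
\end{align}
for smooth tensors $A$ and $B$, and both $A$ and $\pl\Theta/\pl Q$ are at least $\frac12\sm^{-1}$.
\end{lem}

\begin{proof}
Choose coordinates in which the vectors $e_i=\pl/\pl x^i$ form an oriented orthonormal frame at $x\in L$. There $\ip{Je_i}{\pl/\pl y_j}=\om(e_i,\pl/\pl y_j)=\dt_{ij}$, so $\pl/\pl y_j=Je_j+S_{jk}e_k$ for a real matrix $S$. The plane corresponding to $(x,0,Q)$ has the oriented basis $e_i+Q_{ij}\,\pl/\pl y_j$. Therefore
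\begin{align*}
    \Theta(x,0,Q)=\arg\det\left(I+QS+\ii\,Q\right)=\tr Q+O(|Q|^2) ~.
\end{align*}
Thus $\pl\Theta/\pl Q=\sm^{-1}$ on the zero section, and $\pl\Theta/\pl Q\geq\frac12\sm^{-1}$ on $\{|p|+|Q|<2\dt\}$ for some $\dt>0$. Now take $A=\int_0^1\frac{\pl\Theta}{\pl Q}(x,sp,sQ)\,\dd s$ and $B=\int_0^1\frac{\pl\Theta}{\pl p}(x,sp,sQ)\,\dd s$.
\end{proof}

\subsection{The equation for the potential} \label{sec_potential}

Let $F=\dd u(\,\cdot\,,t):L\to U$. Then $F^*\tau=\dd u$, and $\om(\pl_tF,\,\cdot\,)$ pulls back to $-\dd(\pl_tu)$. Suppose that
\begin{align} \label{eq_flow}
    \pl_tu=\Theta(x,\dd u,D^2u)+\kp\,u ~,\qquad u(\,\cdot\,,0)=u_0 ~.
\end{align}
By \eqref{eq_angle}, the form $\om(\pl_tF-H,\,\cdot\,)$ vanishes on the graph. The graph is Lagrangian, so $\pl_tF-H$ is tangent to it. After reparametrization, $F$ is therefore the mean curvature flow starting from $\vph\circ\dd u_0$.

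\subsection{Standard parabolic theory} \label{sec_tools}

Fix $\bt\in(0,1)$. Let $P_\rho=\{|y|\leq\rho\}\times[-\rho^2,0]\subset\BR^n\times\BR$. H\"older norms in space-time always refer to the parabolic distance $d(z,z')=\dist(x,x')+|t-t'|^{1/2}$, where $z=(x,t)$ and $z'=(x',t')$. We use three standard facts.

\smallskip
\textit{Maximum principle} \cite[ch.~2]{Friedman64}. Let $\CL v=a^{ij}v_{;ij}+b^iv_{;i}$ have continuous coefficients on $L\times[t_1,t_2]$, with $a>0$. If $\pl_tv\leq\CL v$ in the classical sense, then $\max_Lv(\,\cdot\,,t)$ is non-increasing. If moreover $v$ attains its maximum over $L\times[t_1,t_2]$ at time $t_2$, then $v$ is constant.

\smallskip
\textit{Interior Schauder estimate} \cite[ch.~3--4]{Friedman64}, \cite[ch.~8]{Krylov96}. Let $v(y,s)$ be a smooth solution of $\pl_sv=a^{ij}\pl_i\pl_jv+b^i\pl_iv+h$ on $P_1$. Assume that $a\geq K^{-1}I$ and $|a|_{C^\bt(P_1)}+|b|_{C^\bt(P_1)}\leq K$. Then the $C^\bt(P_{1/2})$ norms of $v$, $\pl_iv$, $\pl_i\pl_jv$ and $\pl_sv$ are at most
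\begin{align*}
    c(n,\bt,K)\Big(\sup_{P_1}|v|+|h|_{C^\bt(P_1)}\Big) ~.
\end{align*}

\textit{Short time existence} \cite[\S2.5]{Gerhardt06}, \cite[Theorem 1.1]{Huang15}. Let $G$ be smooth near the $2$-jet of $u_0\in C^\infty(L)$, with $\pl G/\pl Q>0$ there. Then $\pl_tu=G(x,u,\dd u,D^2u)$ has a unique smooth solution with initial value $u_0$ on some time interval. We need no lower bound for the length of this interval.

\section{Estimates for Linear Equations}

Fix a positive $r_0\leq1$ smaller than the injectivity radius of $(L,\sm)$, and set
\begin{align*}
    r(t)=\min\{\sqrt t,\,r_0\} ~.
\end{align*}
Fix also an embedding of $L$ in a Euclidean space. After its indices are raised, a tensor field becomes a vector-valued function, so that its values at different points can be subtracted. On a normal coordinate ball of radius $r_0$, the Euclidean components and the coordinate components are linear combinations of each other. The coefficients are bounded in $C^1$, uniformly in the center of the ball.

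\begin{defn}
For a smooth time-dependent tensor field $f$ on $L\times[0,T]$, let
\begin{align*}
    \|f\|_T=\sup_{z}|f(z)|+\sup_{z\neq z'}\;r(\min\{t,t'\})^\bt\,\frac{|f(z)-f(z')|}{d(z,z')^\bt} ~,
\end{align*}
where $z=(x,t)$ and $z'=(x',t')$ range over $L\times[0,T]$.
\end{defn}

Since $\bt<1$, the weighted quotient extends continuously by zero to the diagonal. Hence $\|f\|_T$ is continuous in $T$. Since $r(0)=0$, its value at $T=0$ is just $\max_L|f(\,\cdot\,,0)|$.

In this section, $w$ is a smooth solution of
\begin{align} \label{eq_linear}
    \pl_tw=\CL w=a^{ij}w_{;ij}+b^iw_{;i} ~,\qquad w(\,\cdot\,,0)=w_0 ~,
\end{align}
where the coefficients are smooth and satisfy
\begin{align} \label{eq_coeff}
    a\geq\tfrac12\sm^{-1} ~,\qquad \|a\|_T+\|b\|_T\leq K ~.
\end{align}

\begin{prop} \label{prop_linear}
For each $K$ there is a constant $c$, independent of $T$, such that \eqref{eq_linear} and \eqref{eq_coeff} on $L\times[0,T]$ imply
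\begin{align*}
    \|\dd w\|_T+\|D^2w\|_T\leq c\,|w_0|_{C^2} ~.
\end{align*}
\end{prop}

\begin{proof}
By linearity, assume that $|w_0|_{C^2}\leq1$. The constant $c$ may change between lines. It depends only on $K$ and on the choices fixed above.

The maximum principle gives $|w|\leq1$. Since $|(\pl_t-\CL)(w-w_0)|=|\CL w_0|\leq c$, it also applies to $\pm(w-w_0)-ct$, and gives $|w-w_0|\leq ct$. Together these yield
\begin{align} \label{eq_barrier}
    |w(x,t)-w_0(x)|\leq c\,r(t)^2 ~.
\end{align}

Fix $z_0=(x_0,t_0)$ with $0<t_0\leq T$, and let $\rho=\frac12r(t_0)$. For $t\in[t_0-\rho^2,t_0]$ we have $t\geq3\rho^2$, and so $\rho\leq r(t)\leq2\rho$. Work in normal coordinates at $x_0$, with Christoffel symbols $\gamma_{ij}^k$. Let $\ell$ be the first order Taylor polynomial of $w_0$ at the origin, and define on $P_1$
\begin{align*}
    v(y,s)=\rho^{-2}\left(w(\rho y,t_0+\rho^2s)-\ell(\rho y)\right) ~.
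\end{align*}
By \eqref{eq_barrier} and Taylor's theorem for $w_0$, we have $|v|\leq c$. With $\tilde b^k=b^k-a^{ij}\gamma^k_{ij}$, equation \eqref{eq_linear} becomes
\begin{align*}
    \pl_sv=a^{ij}\,\pl_i\pl_jv+\rho\,\tilde b^k\,\pl_kv+\tilde b^k\,\pl_k\ell ~.
\end{align*}
Here the coefficients are evaluated at $(\rho y,t_0+\rho^2s)$, and the $\pl_k\ell$ are constants of size at most $1$. Rescaling multiplies H\"older seminorms by $\rho^\bt\leq r(t)^\bt$. By \eqref{eq_coeff}, the rescaled $a$ and $\tilde b$ are therefore bounded by $c$ in $C^\bt(P_1)$. The Schauder estimate now bounds
\begin{align*}
    w_{;k}=\pl_k\ell+\rho\,\pl_kv \qquad\text{and}\qquad w_{;ij}=\pl_i\pl_jv-\gamma_{ij}^k\,w_{;k} ~,
\end{align*}
as functions of $(y,s)$, by $c$ in $C^\bt(P_{1/2})$.

Let $f$ be $\dd w$ or $D^2w$. We have shown that $|f(z_0)|\leq c$, and that
\begin{align} \label{eq_Holder}
    \rho^\bt\,|f(z)-f(z_0)|\leq c\,d(z,z_0)^\bt
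\end{align}
for all $z=(x,t)$ with $t\leq t_0$ and $d(z,z_0)\leq\rho/2$. Since $z_0$ was arbitrary, $|f|\leq c$ on $L\times[0,T]$. Hence \eqref{eq_Holder} also holds when $d(z,z_0)>\rho/2$. As $r(t)\leq2\rho$ for $t\leq t_0$, this proves $\|f\|_T\leq c$.
\end{proof}

\begin{lem} \label{lem_osc}
Suppose that \eqref{eq_linear} holds on $L\times[0,\infty)$, and that \eqref{eq_coeff} holds with the same $K$ for all $T$. Then $\osc w(\,\cdot\,,t)=\max_Lw(\,\cdot\,,t)-\min_Lw(\,\cdot\,,t)$ decays exponentially.
\end{lem}

\begin{proof}
The function $\eta(t)=\osc w(\,\cdot\,,t)$ is non-increasing by the maximum principle. It suffices to find $q<1$ with $\eta(t+1)\leq q\,\eta(t)$ for all $t\geq1$. If there is no such $q$, then there are $t_j\geq1$ with $\eta(t_j)>0$ and $\eta(t_j+1)/\eta(t_j)\to1$. The functions
\begin{align*}
    w_j(x,s)=\frac{w(x,t_j+s)-\min_Lw(\,\cdot\,,t_j)}{\eta(t_j)}
\end{align*}
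map $L\times[0,1]$ into $[0,1]$. They solve time translates of the equation in \eqref{eq_linear}, whose coefficients are uniformly bounded in $C^\bt$ because $r(t)=r_0$ for $t\geq1$.

By the Schauder estimate and the Arzel\`a--Ascoli theorem, a subsequence of the $w_j$ and of the coefficients converges on $L\times[\frac12,1]$. The limit is a classical solution of an equation of the same form, with $a\geq\frac12\sm^{-1}$. It takes values in $[0,1]$, and has oscillation $1$ at $s=1$. It is thus non-constant and attains its maximum at the final time, which contradicts the maximum principle.
\end{proof}

\section{Proof of the Main Theorem}

\begin{thm} \label{thm_main}
Let $\kp\leq0$. There is an $\vep>0$ such that, for every smooth $u_0$ with $|u_0|_{C^2}<\vep$, equation \eqref{eq_flow} has a smooth solution on $L\times[0,\infty)$, and $\dd u(\,\cdot\,,t)\to0$ exponentially in every $C^m$. Consequently, the mean curvature flow of $\vph\circ\dd u_0$ is smooth for all $t\geq0$ and converges exponentially to $L$ in every $C^m$.
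\end{thm}

\begin{proof}
Let $\dt$, $A$ and $B$ be as in Lemma \ref{lem_theta}, and assume that $\vep<\dt$. Let $[0,T_*)$ be the maximal interval on which \eqref{eq_flow} has a smooth solution with $|\dd u|+|D^2u|<\dt$. By short time existence, $T_*>0$. By \eqref{eq_Hadamard}, the function $w=e^{-\kp t}u$ solves \eqref{eq_linear} with $w_0=u_0$ and
\begin{align*}
    a=A(x,\dd u,D^2u) ~,\qquad b=B(x,\dd u,D^2u) ~.
\end{align*}
In particular, $|u|\leq e^{\kp t}\max_L|u_0|$.

\smallskip
\textit{Smallness of $\dd u$ and $D^2u$}. The function $N(T)=\|\dd u\|_T+\|D^2u\|_T$ is continuous on $[0,T_*)$, and $N(0)\leq2\vep$.

Suppose that $N(T)\leq\dt$. Being smooth, $A$ and $B$ are Lipschitz on the compact set $\CK$. Hence \eqref{eq_coeff} holds with a constant $K$ independent of $u$ and $T$, and Proposition \ref{prop_linear} applies to $w$. Since $\kp\leq0$, the function $e^{\kp t}$ is bounded and Lipschitz on $[0,\infty)$, so multiplication by it increases $\|\cdot\|_T$ by at most a fixed factor. We conclude that
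\begin{align} \label{eq_improve}
    N(T)\leq\dt\quad\Longrightarrow\quad N(T)\leq C_0\,|u_0|_{C^2} ~,
\end{align}
where $C_0\geq2$ is independent of $u$ and $T$. Choose $\vep=\dt/(2C_0)$. Then $N(0)\leq\dt/2$, and by \eqref{eq_improve} the function $N$ takes no value in $(\dt/2,\dt]$. By continuity,
\begin{align} \label{eq_small}
    N(T)\leq\dt/2\qquad\text{for all }T<T_* ~.
\end{align}

\textit{Long time existence}. We claim that for every $k\geq1$ and $t_1\in(0,T_*)$, the tensor $D^ku$ is bounded in $C^\bt(L\times[t_1,T_*))$, by a constant that does not depend on $u_0$ or $T_*$. For $k\leq2$ this follows from \eqref{eq_small}. Assume it for $k\leq m+1$, where $m\geq1$, and let $v$ be a spatial coordinate derivative of $u$ of order $m$. Differentiating \eqref{eq_flow} gives
\begin{align*}
    \pl_tv=\frac{\pl\Theta}{\pl Q_{ij}}(x,\dd u,D^2u)\,\pl_i\pl_jv+h ~,
\end{align*}
where $h$ is a smooth function of $x$ and of the derivatives of $u$ of orders $1$ to $m+1$. The coefficients and $h$ are thus bounded in $C^\bt$ for $t\geq t_1/2$. The Schauder estimate on cylinders of radius $\frac12r(t_1)$ gives the claim for $k=m+2$.

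If $T_*$ were finite, the claim and \eqref{eq_flow} would show that $u(\,\cdot\,,t)$ converges in $C^\infty$ as $t\to T_*$. By \eqref{eq_small}, the limit satisfies $|\dd u|+|D^2u|\leq\dt/2$. Short time existence would then continue the solution past $T_*$. Hence $T_*=\infty$.

\smallskip
\textit{Convergence to $L$}. By \eqref{eq_small}, Lemma \ref{lem_osc} applies to $w$. As $\kp\leq0$, it follows that $\osc u(\,\cdot\,,t)$ decays exponentially. Apply the interpolation inequality
\begin{align} \label{eq_interp}
    |f|_{C^m}\leq c_m\,|f|_{C^0}^{1/2}\,|f|_{C^{2m}}^{1/2}
\end{align}
to $f=u(\,\cdot\,,t)-\min_Lu(\,\cdot\,,t)$. By the claim, the last factor is bounded for $t\geq1$. Therefore $\dd u\to0$ exponentially in every $C^m$, and $\vph\circ\dd u$ converges to the inclusion of $L$.

By section \ref{sec_potential}, these graphs form the mean curvature flow of $\vph\circ\dd u_0$, up to reparametrization. The tangential velocity also decays exponentially in every $C^m$, so the reparametrizations converge as well.
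\end{proof}

\subsection{Einstein constant of arbitrary sign}

In the first two steps of the proof, the sign of $\kp$ served only to control the factor $e^{\kp t}$. On a bounded time interval no sign is needed.

\begin{prop} \label{prop_any}
For any $\kp\in\BR$, there are $\vep>0$ and constants $c_m$ with the following property. If $u_0$ is smooth and $|u_0|_{C^2}<\vep$, then the solution of \eqref{eq_flow} exists on $[0,1]$, and $|u(\,\cdot\,,1)|_{C^m}\leq c_m\,|u_0|_{C^2}^{1/2}$ for every $m$.
\end{prop}

\begin{proof}
The function $e^{\kp t}$ is bounded and Lipschitz on $[0,2]$, so the first step gives \eqref{eq_small} for $T<\min\{T_*,2\}$. The second step then shows that $T_*\geq2$, and bounds $|u(\,\cdot\,,1)|_{C^{2m}}$ independently of $u_0$. Now use $|u(\,\cdot\,,1)|\leq e^\kp\max_L|u_0|$ and \eqref{eq_interp}.
\end{proof}

For $\kp>0$, Lee and Tsai \cite[\S6.1]{LeeTsai24} consider Hamiltonian stable minimal Lagrangians whose first eigenfunctions are integrable. They observe that Simon's theorem \cite{Simon83} gives dynamical stability for potentials that are small in $C^3$, and they ask whether smallness in $C^2$ is enough. By Proposition \ref{prop_any}, a $C^2$-small potential is $C^3$-small at time $1$. Their $C^3$ statement, which we have not reproved here, therefore implies the $C^2$ statement.

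\end{document}
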